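# An elementary classification of Singer cyclic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witzel classified Singer cyclic lattices on $\tilde A_2$ buildings, and determined their outer automorphism groups, in terms of difference matrices. His proof uses the quasi-isometric rigidity of Euclidean buildings and an exact sequence of groupoids. We give a short proof that uses neither: the building is recovered from the abstract group by comparing angles in a triangle. We also obtain Witzel's counts of these lattices without a computer.

## 1 Introduction

Let $X$ be a locally finite thick building of type $\tilde A_2$. This is a simply connected triangle complex whose vertex links are incidence graphs of projective planes, all of the same order $q\ge 2$. Its vertices come in three types, and each triangle, or *chamber*, has one vertex of each type. A type-preserving group $\Gamma$ of automorphisms is a *Singer lattice* with parameter $q$ if the edges of each type form a single free orbit. It is a *Singer cyclic lattice* if its vertex stabilizers are also cyclic.

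Essert [Ess13] found presentations for these groups. In the cyclic case the relations are read off from a *difference matrix* $E$. One lattice has many such presentations, so the question is which matrices define the same group. The answer is the main theorem of Witzel's article [Wit17]. The terms in it are recalled in Section 2.

**Theorem A** (Witzel). *Isomorphism classes of Singer cyclic lattices correspond bijectively to equivalence classes of difference matrices. If $\Gamma$ corresponds to $E$, then $\operatorname{Out}(\Gamma)\cong\operatorname{Aut}(E)$.*

The difficulty is that an abstract isomorphism has no evident reason to respect the geometry. The vertices of $X$ can be recognized as the maximal finite subgroups of $\Gamma$. But any two of these subgroups intersect trivially, whether or not the vertices are adjacent. Witzel recovers the edges from the Kleiner–Leeb theorem on quasi-isometries of Euclidean buildings [KL97], and asks for a more elementary method [Wit17, Section 3]. Recent work on related lattices takes the same route [STM25, Section 3.3]. We prove the required statement directly, and without assuming the stabilizers to be cyclic.

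**Theorem B.** *Every isomorphism between Singer lattices is induced by a unique isomorphism of their buildings.*

The idea is as follows. A non-trivial element of a vertex stabilizer turns every direction at that vertex through at least $2\pi/3$. Since the angles of a triangle sum to at most $\pi$, the bijection on vertices must send chambers to triangles with all angles equal to $\pi/3$. It then preserves straight edge paths, and this forces it to preserve edges.

Theorem A follows from Theorem B and Essert's presentations by a computation with generators. In turn it yields Witzel's two counting results.

**Theorem C** (Witzel). *If $q=p^\eta$ with $p$ prime, there are at least $((q+1)!)^2/(162\eta^3)$ isomorphism classes of Singer cyclic lattices with parameter $q$. For $q=2,3,4,5$ there are exactly $2$, $7$, $17$, $3269$.*

The computer-aided study of individual buildings in the later sections of [Wit17] is not treated here.

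Several ingredients have earlier sources. The description of the vertices, the changes of generators in Section 4, and the use of Burnside's lemma in Section 5 are taken from [Wit17]. Playing local angles against the angle sum goes back to Gersten and Stallings [Sta91]. The closest relative of Theorem B that we know is the isomorphism criterion for $k$-fold triangle groups due to Caprace, Conder, Kaluba and Witzel [CCKW22, Section 3]. Those groups are chamber-regular and have non-trivial edge stabilizers, so their result does not cover Singer lattices.

Section 2 collects what we need about difference sets. Theorems B, A and C are proved in Sections 3, 4 and 5 respectively.

## 2 Difference sets and difference matrices

Throughout, $\delta=q^2+q+1$. A *difference set* is a set $D\subseteq\mathbb Z/\delta\mathbb Z$ such that each non-zero residue equals $d-d'$ for exactly one pair $(d,d')\in D^2$. It has $q+1$ elements. If $\langle\sigma\rangle$ acts regularly on the points and on the lines of a projective plane of order $q$, then for any point $x$ and line $\ell$ the set $\{d\mid \sigma^dx\in\ell\}$ is a difference set.

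**Observation 2.1.** *No non-zero translation preserves a difference set.*

*Proof.* If $D+t=D$, then $t=(d+t)-d$ is a difference in $q+1$ ways. ∎

A *difference matrix* is a $(q+1)\times3$ matrix over $\mathbb Z/\delta\mathbb Z$ each of whose columns lists a difference set. The order of the rows never matters, so we identify the matrix with its set of rows $E\subseteq(\mathbb Z/\delta\mathbb Z)^3$. It is *based* if $0\in E$. The based translates of $E$ are the matrices $E-e$ with $e\in E$. They are pairwise distinct by Observation 2.1.

Let $C=((\mathbb Z/\delta\mathbb Z)^\times)^3\rtimes S_3$ be the group of monomial transformations. An element $c=(m,\pi)$ acts by
$$(ce)_{\pi(i)}=m_ie_i\qquad(i=0,1,2).$$
Two difference matrices $E,E'$ are *equivalent* if $E'$ is a translate of $cE$ for some $c\in C$. We put
$$\operatorname{Aut}(E)=\{c\in C\mid cE\text{ is a translate of }E\}.$$
Every class contains a based matrix. Between based matrices, a translation amounts to subtracting one row from all rows. So these are the notions of [Wit17, Sections 3 and 4].

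The following classical facts are needed only in Section 5. A difference set is *Desarguesian* if it comes from the plane $\mathbb P^2\mathbb F_q$.

**Theorem 2.2.** *Let $q=p^\eta$ with $p$ prime.*

1. *Desarguesian difference sets exist [Sin38] and form one orbit under $\operatorname{AGL}_1(\mathbb Z/\delta\mathbb Z)$ [Ber53].*
2. *If $D$ is Desarguesian, the units $m$ for which $mD$ is a translate of $D$ are exactly the powers of $p$ [GMW62].*
3. *For $q\le5$ every projective plane of order $q$ is Desarguesian [Dem68, 3.2.15].*

## 3 Singer lattices

We give $X$ the metric in which chambers are equilateral triangles of side $1$. It is then a complete CAT(0) space. The link $\operatorname{lk}x$, with edges of length $\pi/3$, is the space of directions at the vertex $x$, and its metric $\angle$ measures angles. We use four standard facts, for which see [BH99, Chapters II.1–II.3] and [AB08, Chapters 4 and 11].

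- **(F1)** A finite group of isometries fixes a point.
- **(F2)** Each angle of a geodesic triangle is at most the corresponding angle of the Euclidean triangle with the same side lengths, its *comparison triangle*.
- **(F3)** A concatenation of geodesics in which consecutive pieces meet at angle $\pi$ is a geodesic.
- **(F4)** The complex $X$ is flag. A geodesic between two vertices that starts along an edge is an edge path, as one sees in an apartment containing its endpoints.

Let $\Gamma$ be a Singer lattice on $X$. The vertices of $\operatorname{lk}x$ fall into two classes according to type. The following is immediate from regularity on edges.

**Observation 3.1.** *The group $\Gamma$ is transitive on the vertices of each type. The stabilizer $\Gamma_x$ acts regularly on both classes of $\operatorname{lk}x$, and so has order $\delta$.*

**Lemma 3.2.** *If $1\ne g\in\Gamma_x$, then $\angle(\xi,g\xi)\ge2\pi/3$ for every point $\xi\in\operatorname{lk}x$.*

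*Proof.* Let $I$ be a closed edge of the link containing $\xi$. Since $g$ preserves the two classes and fixes no vertex of the link, $I$ and $gI$ are disjoint. A shortest path from $\xi$ to $g\xi$ leaves $I$ at some point $a$ and enters $gI$ at some point $gb$, where $a,b$ are endpoints of $I$. Its length is
$$\angle(\xi,a)+\angle(a,gb)+\angle(b,\xi).$$
If $a=b$, the middle term is at least $2\pi/3$, being the distance between distinct vertices of one class. If $a\ne b$, the middle term is at least $\pi/3$, and so is the sum of the other two. ∎

**Lemma 3.3.** *Stabilizers of distinct vertices intersect trivially. The map $x\mapsto\Gamma_x$ is a bijection from the vertices to the maximal finite subgroups of $\Gamma$.*

*Proof.* An element fixing two distinct vertices fixes the initial direction of the geodesic between them, so it is trivial by Lemma 3.2. In particular, no vertex stabilizer contains another. A finite subgroup stabilizes a simplex by (F1), and it fixes the vertices of that simplex because it preserves types. ∎

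Suppose now that $\Gamma$ acts as a Singer lattice on two buildings $X$ and $Y$. By Lemma 3.3, the condition $\Gamma_{f(x)}=\Gamma_x$ defines an equivariant bijection $f$ from the vertices of $X$ to those of $Y$, and there is no other equivariant bijection. The two parameters agree, since $|\Gamma_x|$ determines them. For a neighbor $u$ of $x$, let
$$\varphi_x(u)\in\operatorname{lk}f(x)$$
be the initial direction of the geodesic $[f(x),f(u)]$. The map $\varphi_x$ is $\Gamma_x$-equivariant.

**Lemma 3.4.** *Each $\varphi_x(u)$ is a vertex of $\operatorname{lk}f(x)$, and $\varphi_x$ is an isomorphism of graphs $\operatorname{lk}x\to\operatorname{lk}f(x)$.*

*Proof.* Distinct vertices $u,u'$ in one class of $\operatorname{lk}x$ differ by a non-trivial element of $\Gamma_x$. Lemma 3.2, applied in $Y$, gives
$$\angle(\varphi_x(u),\varphi_x(u'))\ge 2\pi/3.\tag{3.1}$$

Since $\Gamma$ is transitive on the edges of each type, the distance between the images of two adjacent vertices depends only on their types. Thus the images of all chambers have the same comparison triangle. Let $\theta_i$ be its angle at the corner corresponding to type $i$, so that $\theta_0+\theta_1+\theta_2=\pi$. If $x$ has type $i$ and $u,v$ are adjacent in $\operatorname{lk}x$, then (F2) gives
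$$\angle(\varphi_x(u),\varphi_x(v))\le\theta_i.\tag{3.2}$$
Taking two distinct neighbors $u,u'$ of $v$ in the link, we get $2\pi/3\le2\theta_i$ from (3.1) and (3.2). This holds for all three types, so $\theta_0=\theta_1=\theta_2=\pi/3$.

Now fix a vertex $v$ of $\operatorname{lk}x$, with neighbors $u_0,\dots,u_q$. The points $\varphi_x(u_j)$ lie within $\pi/3$ of $\varphi_x(v)$ and are pairwise at least $2\pi/3$ apart. Hence they lie at distance exactly $\pi/3$ from $\varphi_x(v)$, and no two of the shortest paths from $\varphi_x(v)$ to them share an initial segment. There are $q+1\ge3$ such paths, but only two ways to leave an interior point of an edge. So $\varphi_x(v)$ is a vertex.

We have shown that $\varphi_x$ sends vertices to vertices and adjacent vertices to adjacent vertices. By equivariance and Observation 3.1 it maps each class bijectively onto a class. The two image classes differ because adjacency is preserved. Thus $\varphi_x$ is bijective on vertices. Both links have $(q+1)\delta$ edges, so it is an isomorphism. ∎

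*Proof of Theorem B.* Identify the two lattices by the given isomorphism. We have to show that $f$ extends to a simplicial isomorphism.

Let $y,y'$ be adjacent vertices of $Y$, and put $x=f^{-1}(y)$ and $x'=f^{-1}(y')$. By Lemma 3.4 applied to $f^{-1}$, the geodesic $[x,x']$ starts along an edge. By (F4) it is an edge path $x=x_0,x_1,\dots,x_n=x'$.

For $0<k<n$ the vertices $x_{k-1}$ and $x_{k+1}$ are at distance $\pi$ in $\operatorname{lk}x_k$. By Lemma 3.4 applied to $f$, the geodesics $[f(x_{k-1}),f(x_k)]$ and $[f(x_k),f(x_{k+1})]$ therefore meet at angle $\pi$. By (F3) all the vertices $f(x_k)$ lie on the geodesic $[y,y']$. This geodesic is an edge, so it contains only two vertices. Hence $n=1$.

Thus $f^{-1}$ preserves adjacency, and by symmetry so does $f$. Both buildings are flag complexes, which completes the proof. ∎

## 4 Singer cyclic lattices

Let $\Gamma$ be a Singer cyclic lattice on $X$. A *chamber triple* is a triple $s=(s_0,s_1,s_2)$ of generators for the stabilizers of the vertices $x_0,x_1,x_2$ of a chamber, taken in any order. Theorem B has the following consequence.

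**Corollary 4.1.** *Isomorphisms between Singer cyclic lattices take chamber triples to chamber triples.*

For $e\in(\mathbb Z/\delta\mathbb Z)^3$ write $s^e=s_0^{e_0}s_1^{e_1}s_2^{e_2}$, and put
$$E(s)=\{e\mid s^e=1\}.$$

**Lemma 4.2.** *The map $e\mapsto s_1^{e_1}x_2$ is a bijection from $E(s)$ to the set of common neighbors of $x_0$ and $x_1$. Moreover, $E(s)$ is a based difference matrix.*

*Proof.* If $s^e=1$, then the vertex $s_1^{e_1}x_2=s_0^{-e_0}x_2$ is adjacent to both $x_1$ and $x_0$. Conversely, by Observation 3.1 a common neighbor has these two forms for unique $e_0$ and $e_1$. Then $s_0^{e_0}s_1^{e_1}$ fixes $x_2$, so it equals $s_2^{-e_2}$ for a unique $e_2$.

It follows that column $0$ of $E(s)$ lists, once each, the residues $d$ for which $s_0^dx_1$ is adjacent to $x_2$. These form a difference set. Permuting the relation $s^e=1$ cyclically gives the same for the other columns. Clearly $0\in E(s)$. ∎

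For a based difference matrix $E$ put
$$\Gamma_E=\langle\sigma_0,\sigma_1,\sigma_2\mid\sigma_0^\delta,\ \sigma_1^\delta,\ \sigma_2^\delta,\ \sigma_0^{e_0}\sigma_1^{e_1}\sigma_2^{e_2}\ (e\in E)\rangle.$$
Like [Wit17], we start from Essert's description of a single lattice with a chosen chamber.

**Theorem 4.3** (Essert [Ess13, Theorems 5.6 and 5.8]).

1. *If $s$ is a chamber triple in $\Gamma$, then $\sigma_i\mapsto s_i$ defines an isomorphism $\Gamma_{E(s)}\to\Gamma$.*
2. *For every based difference matrix $E$, the group $\Gamma_E$ is a Singer cyclic lattice in which $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ is a chamber triple.*

In part 2 we have $E(\sigma)=E$, because $E\subseteq E(\sigma)$ and both have $q+1$ elements.

It remains to see how $E(s)$ depends on $s$. The group $C$ acts from the right on chamber triples. For $c=(m,\pi)$ with $\varepsilon=\operatorname{sign}\pi$, put
$$(s\cdot c)_i=s_{\pi(i)}^{\varepsilon m_i}.$$
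The word $(s\cdot c)^e$ is a cyclic permutation of $s^{ce}$ if $\pi$ is even, and of its inverse if $\pi$ is odd. Hence
$$E(s\cdot c)=c^{-1}E(s).\tag{4.1}$$

Write $t\approx s$ if $t_i$ is conjugate to $s_i$ for each $i$ separately. This relation is preserved by $C$ and by $\operatorname{Aut}(\Gamma)$. We call two triples *conjugate* only if a single element conjugates one to the other.

**Lemma 4.4.** *Let $s$ be a chamber triple in $\Gamma$.*

1. *For every chamber triple $t$ there is a unique $c\in C$ with $t\approx s\cdot c$.*
2. *The map $t\mapsto E(t)$ induces a bijection from the conjugacy classes of chamber triples $t\approx s$ to the based translates of $E(s)$.*

*Proof.* Suppose that two non-trivial elements fixing a vertex $x$ are conjugate. By Lemma 3.3 the conjugating element lies in $\Gamma_x$. This group is abelian, so the two elements are equal.

(1) Let $x_{\pi(i)}$ have the same type as the vertex fixed by $t_i$. By Observation 3.1, $t_i$ is conjugate to a generator of $\langle s_{\pi(i)}\rangle$, and this generator is unique by the preceding paragraph. No other permutation is possible, since $\Gamma$ preserves types. This determines $c$.

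(2) For $e\in E(s)$ put
$$s[e]=(s_0,\ s_1,\ s_1^{e_1}s_2s_1^{-e_1}).$$
By Lemma 4.2 this is a chamber triple, and $s[e]\approx s$.

Let $t\approx s$ be any chamber triple. By transitivity on edges we may conjugate $t$ so that $t_0$ fixes $x_0$ and $t_1$ fixes $x_1$. By Lemma 4.2, $t_2$ then fixes $s_1^{e_1}x_2$ for some $e\in E(s)$. For each $i$ the elements $t_i$ and $s[e]_i$ are conjugate and fix the same vertex. Hence $t=s[e]$.

Finally, $s_1^{-e_1}=s_2^{e_2}s_0^{e_0}$, so for every $a\in(\mathbb Z/\delta\mathbb Z)^3$ we have
$$s[e]^a=s_0^{a_0}s_1^{a_1+e_1}s_2^{a_2}s_1^{-e_1}=s_0^{-e_0}\,s^{a+e}\,s_0^{e_0}.$$
Thus $E(s[e])=E(s)-e$. As $e$ runs through $E(s)$, this gives each based translate of $E(s)$ exactly once. Conjugate triples have the same matrix, so the claim follows. ∎

*Proof of Theorem A.* By (4.1) and Lemma 4.4, the matrices of the chamber triples in $\Gamma$ are exactly the based matrices in one equivalence class. By Corollary 4.1 this class depends only on the isomorphism type of $\Gamma$. It determines the isomorphism type by Theorem 4.3(1), and every class occurs by Theorem 4.3(2). This is the asserted bijection.

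Equivalent matrices have conjugate automorphism groups in $C$, so for the second claim we may take $E=E(s)$. Let $\alpha\in\operatorname{Aut}(\Gamma)$. Then $\alpha(s)$ is a chamber triple by Corollary 4.1, and $E(\alpha(s))=E$. Lemma 4.4(1) gives a unique $c_\alpha\in C$ with $\alpha(s)\approx s\cdot c_\alpha$. The map $\alpha\mapsto c_\alpha$ is a homomorphism, because
$$\alpha\beta(s)\approx\alpha(s\cdot c_\beta)=\alpha(s)\cdot c_\beta\approx s\cdot c_\alpha c_\beta.$$

By Theorem 4.3(1), an element $c$ lies in its image if and only if some chamber triple $t\approx s\cdot c$ has $E(t)=E$. By Lemma 4.4(2) and (4.1), this holds if and only if $E$ is a translate of $c^{-1}E$. So the image is $\operatorname{Aut}(E)$.

Inner automorphisms lie in the kernel. Conversely, if $c_\alpha=1$, then $\alpha(s)\approx s$ and the two triples have the same matrix. They are conjugate by Lemma 4.4(2). Since $s$ generates $\Gamma$, the automorphism $\alpha$ is inner. Hence $\operatorname{Out}(\Gamma)\cong\operatorname{Aut}(E)$. ∎

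**Remark 4.5.** The lattice $\Gamma_{3,7}$ of [Wit17] has a matrix with rows $(0,1,1)$, $(1,0,3)$, $(3,9,0)$, $(9,3,9)$ modulo $13$. Multiplying the columns by $3,9,3$ gives
$$\{(0,9,3),\ (3,0,9),\ (9,3,0),\ (1,1,1)\},$$
which is invariant under cyclic permutation of the columns. So $\Gamma_{3,7}$ has an outer automorphism of order $3$ that rotates the types. The arXiv version of [Wit17] lists its outer automorphism group as trivial. That entry needs correcting, as does the statement there that no exotic example with $q\le5$ has a type-transitive automorphism group.

## 5 Census

Fix a difference set $D$, and let $H$ be its stabilizer in $\operatorname{AGL}_1(\mathbb Z/\delta\mathbb Z)$. Every residue is a difference of elements of $D$, so $H$ embeds in $\operatorname{Sym}(D)$. For $h\in H$ put
$$w(h)=|\{u\in\operatorname{Sym}(D)\mid uhu^{-1}\in H\}|,\qquad r(h)=|\{u\in\operatorname{Sym}(D)\mid u^3=h\}|.$$

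**Proposition 5.1.** *The number of equivalence classes of difference matrices with all three columns equal to $D$ as sets is*
$$N_D=\frac1{6|H|^3}\sum_{h\in H}\Bigl(w(h)^2+3|H|\,w(h^2)+2|H|^2\,r(h)\Bigr).$$

*Proof.* These matrices are the sets $\{(d,ud,vd)\mid d\in D\}$ with $u,v\in\operatorname{Sym}(D)$. Two of them are equivalent exactly when they lie in one orbit of $H^3\rtimes S_3$. We apply Burnside's lemma. For one permutation from each conjugacy class of $S_3$, we count the tuples $(a,b,c,u,v)$ with $a,b,c\in H$ for which the matrix is fixed.

- The map $(x,y,z)\mapsto(ax,by,cz)$ fixes the matrix if and only if $b=uau^{-1}$ and $c=vav^{-1}$. This gives $\sum_h w(h)^2$ tuples.
- The map $(x,y,z)\mapsto(ax,bz,cy)$ fixes it if and only if $v=b^{-1}ua$ and $ua^2u^{-1}=bc$. This gives $|H|\sum_h w(h^2)$ tuples.
- The map $(x,y,z)\mapsto(ay,bz,cx)$ fixes it if and only if $v=b^{-1}uau$ and $(au)^3=abc$. This gives $|H|^2\sum_h r(h)$ tuples.

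The three conjugacy classes have sizes $1$, $3$ and $2$. ∎

*Proof of Theorem C.* Take $D$ to be Desarguesian. Since $p^{3\eta}\equiv1\pmod\delta$, Theorem 2.2(2) and Observation 2.1 give $|H|\le3\eta$. By Theorem A there are at least $N_D$ lattices, and the term $w(1)^2=((q+1)!)^2$ alone gives the stated bound.

For $q\le5$, Theorem 2.2(1) and (3) show that every difference matrix is equivalent to one with all columns equal to $D$. So there are exactly $N_D$ lattices. For the sets $D$ in the table below, $H$ is generated by multiplication by $p$.

The number $w(h)$ is the order of the centralizer of $h$ times the number of elements of $H$ with the same cycle type. For $h\ne1$ it equals $6,6,12,36$ when $q=2,3,4,5$ respectively. Likewise $r(1)=3,9,21,81$. For $h\neq 1$ we have $r(h)=0$, except that $r(h)=3$ for the transposition in the case $q=4$. Proposition 5.1 now gives the last column.

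| $q$ | $D$ | cycle type of $p$ | $\lvert H\rvert$ | $\sum w(h)^2$ | $\sum w(h^2)$ | $\sum r(h)$ | $N_D$ |
|---|---|---|---|---|---|---|---|
| 2 | $\{1,2,4\}$ | $(3)$ | 3 | 108 | 18 | 3 | 2 |
| 3 | $\{0,1,3,9\}$ | $(3,1)$ | 3 | 648 | 36 | 9 | 7 |
| 4 | $\{3,6,7,12,14\}$ | $(3,2)$ | 6 | 15120 | 288 | 24 | 17 |
| 5 | $\{1,5,11,24,25,27\}$ | $(3,3)$ | 3 | 520992 | 792 | 81 | 3269 |

∎
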